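# Exact asymptotics of Landau eigenvalue clusters outside a compact obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of the Dirichlet Landau Hamiltonian outside a compact set $K$ accumulate at the Landau levels. For regular $K$, their distance to the level was known up to a factor $e^{o(n)}$. We determine it up to a factor $1+o(1)$. At the lowest level the result holds for every compact set of positive capacity. For connected $K$ it involves only the capacity and the variance of the equilibrium measure, while several components produce a quasi-periodic factor. At higher levels we obtain exact asymptotics for Lipschitz obstacles, outside a discrete set of resonant fields at which the formula can fail. We also prove that, for every nonpolar compact set, the capacity law holds at all levels and no Landau level has infinite multiplicity.

## 1. Introduction

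Let $K\subset\mathbb C$ be compact, let $\Omega=\mathbb C\setminus K$, and let $X=(-i\nabla-A)^2$ be the Dirichlet magnetic Laplacian in $\Omega$ with constant field $B=2b>0$. We assume that $c=\operatorname{Cap}K>0$, since polar obstacles have no effect. We also assume that $\Omega$ is connected, since bounded components add only finitely many eigenvalues to any bounded interval.

The essential spectrum of $X$ consists of the Landau levels $\Lambda_q=(2q+1)B$, and eigenvalues accumulate at them only from above [HS, PR]. Let $\lambda_{q,0}\ge\lambda_{q,1}\ge\cdots$ be the eigenvalues in $(\Lambda_q,\Lambda_{q+1})$.

### Previous results

For compactly supported potentials, factorial decay in the clusters was found in [RW, MR]. Filonov and Pushnitski [FP] identified the role of capacity, building on Parfenov's work on widths of classes of entire functions [Pa]. For obstacles, Pushnitski and Rozenblum [PR] proved
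$$\lim_{n\to\infty}\big(n!\,(\lambda_{q,n}-\Lambda_q)\big)^{1/n}=bc^2 \tag{1.1}$$
for Lipschitz domains and smooth curves. For general $K$ they proved the upper bound in (1.1), and a lower bound that vanishes when $K$ has no interior. They asked whether $\Lambda_q$ can remain an eigenvalue of infinite multiplicity.

Laws of type (1.1) were later obtained for Neumann and Robin conditions [Pe, GKP], $\delta$-interactions [BEHL] and Dirac operators [BBM]. Such a law leaves a factor $e^{o(n)}$ undetermined. To my knowledge, an asymptotic equivalent of $\lambda_{q,n}-\Lambda_q$ has been available only for the disc, where variables separate.

### New results

Let $\omega$ be the equilibrium measure of $K$, and $g$ the Green function of $\Omega$ with pole at infinity. Put
$$z_K=\int z\,d\omega,\qquad \sigma^2=\int|z-z_K|^2d\omega,\qquad E_n=2B\,e^{-b\sigma^2}\,\frac{(bc^2)^n}{(n-1)!}.$$
Fix a bounded continuous real function $w$ on $\mathbb C$ equal to $b|z-z_K|^2$ on $\partial K$. Define
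$$M_n=\min\Big\{\frac1\pi\int_\Omega|h|^2e^{w}dA:\ h\in\mathcal O(\Omega),\ h=z^{-n-1}+O(z^{-n-2})\Big\},\qquad W_n=\frac{e^{b\sigma^2}}{n\,c^{2n}M_n}.$$
The choice of $w$ affects $W_n$ only by a factor $1+o(1)$.

We say that $K$ has *finite type* if it is a disjoint union of nondegenerate continua $K_1,\dots,K_m$. In that case let $U$ be the harmonic function in $\hat\Omega=\Omega\cup\{\infty\}$ with boundary values $b|z-z_K|^2$, and set
$$\alpha_n=\Big(n\,\omega(K_j)+\frac1{4\pi}\oint_{\Gamma_j}\partial_{\mathbf n}U\,ds\Big)_{j=1}^m\ \in\ \mathbb T:=\Big\{\alpha\in(\mathbb R/\mathbb Z)^m:\sum_j\alpha^j=0\Big\}.$$
Here $\Gamma_j$ surrounds only $K_j$, and $\mathbf n$ is its outer normal.

Let $d\omega_t=|\nabla g|\,ds/2\pi$ on $\{g=t\}$. Let $H^2_\alpha$ be the space of multivalued holomorphic functions $F$ on $\hat\Omega$ that acquire the factor $e^{-2\pi i\alpha^j}$ counterclockwise around $K_j$ and satisfy $\|F\|_\partial^2:=\lim_{t\downarrow0}\int|F|^2d\omega_t<\infty$. Put
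$$\mathcal W_q(\alpha)=\min\big\{\|F\|_\partial^2:\ F\in H^2_\alpha,\ |F(\infty)|=1,\ F/(\partial g)^q\text{ has no poles in }\Omega\big\}.$$
The function $\mathcal W_0$ is Widom's extremal quantity [W]. By subharmonicity, $\mathcal W_0\ge1$, with equality only at $\alpha=0$.

**Theorem A.** *For every compact $K$ of positive capacity there is an integer $k_0$ such that*
$$\lambda_{0,n+k_0}-\Lambda_0\sim E_nW_n.$$
*One always has $\liminf W_n\ge1$. If $K$ has finite type, then $W_n\sim\mathcal W_0(\alpha_n)$. In particular, for every connected $K$,*
$$\boxed{\ \lambda_{0,n+k_0}-B\ \sim\ 2B\,e^{-B\sigma^2/2}\,\frac{(Bc^2/2)^n}{(n-1)!}\ }$$

No boundary regularity is assumed. If $m\ge2$ and $1,\omega(K_1),\dots,\omega(K_{m-1})$ are rationally independent, then $(\alpha_n)$ is dense in $\mathbb T$, and the limit points of $W_n$ fill a nondegenerate interval.

For $q\ge1$, let $J$ be the $q\times q$ matrix whose only nonzero entries are $J_{k,k+1}=\sqrt{k+1}$, $0\le k\le q-2$. Call $B$ *$q$-resonant* if, along some curve $\partial K_j$, the ordinary differential equation
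$$dY=\mathsf AY,\qquad \mathsf A=J\,d\zeta-J^*d\bar\zeta+\tfrac12(\bar\zeta\,d\zeta-\zeta\,d\bar\zeta),\qquad\zeta=\sqrt b\,z, \tag{1.2}$$
has a nonzero periodic solution. For $q=1$ this means that some flux $B|K_j|$ belongs to $2\pi\mathbb Z$.

**Theorem B.** *Let $q\ge1$, and let $K$ be a disjoint union of closures $K_1,\dots,K_m$ of Lipschitz domains. If $B$ is not $q$-resonant, there is an integer $k_q$ such that*
$$\lambda_{q,n+k_q}-\Lambda_q\sim\frac{n^q}{q!}\,E_n\,\mathcal W_q(\alpha_n). \tag{1.3}$$
*The resonant fields have no finite accumulation point and satisfy $qB\max_j|K_j|\ge2\pi$. There is a resonant example for which (1.3) fails for every integer $k_q$.*

The shift $k_q$ is the index defined in (2.5). It equals $q$ when $B(\operatorname{diam}K)^2$ is small enough. At resonant fields we obtain only two-sided bounds: the right side of (1.3) is an asymptotic lower bound for $\lambda_{q,n+k_q}-\Lambda_q$ and an asymptotic upper bound for $\lambda_{q,n+k_q+qm}-\Lambda_q$.

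**Theorem C.** *For every compact $K$ of positive capacity and every $q\ge0$, formula (1.1) holds and $\dim\ker(X-\Lambda_q)<\infty$.*

This closes the gap between the bounds of [PR] and answers their question.

Standard facts from potential theory can be found in [ST]. We write $\mathcal P_n$ for the polynomials of degree at most $n$, and $n_-$ for the number of negative eigenvalues.

## 2. A reduction with an exact index

After a magnetic translation and a dilation, we may assume $z_K=0$ and $B=2$. Let $\|\cdot\|$ be the norm of $L^2(\gamma)$, where $d\gamma=\pi^{-1}e^{-|z|^2}dA$. Writing wave functions as $ue^{-|z|^2/2}$ identifies $(X-B)/2B$ with the Dirichlet operator of the form $\|\bar\partial u\|^2$.

The free operator is $N=-D\bar\partial$, where $D=\partial-\bar z$. The map $D^q/\sqrt{q!}$ is unitary from the Fock space $\mathcal F=\mathcal O(\mathbb C)\cap L^2(\gamma)$ onto $\ker(N-q)$. Let $Q_q$ be the projection onto this eigenspace. Fix $q$ and put $\epsilon_n=(\lambda_{q,n}-\Lambda_q)/2B$.

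Let $\mathcal H$ be the form domain of $N$, with norm $\|u\|_1^2=\|\bar\partial u\|^2+\|u\|^2$. On functions supported in a fixed disc this is equivalent to the $H^1$ norm. Let $\mathcal H_0$ be the closure of $C_c^\infty(\Omega)$, let $\mathcal E=\mathcal H\ominus\mathcal H_0$, and let $\Pi$ be the orthogonal projection onto $\mathcal E$.

Throughout, $\chi\in C_c^\infty(\mathbb C)$ satisfies $0\le\chi\le1$ and $\chi=1$ near $K$. Thus $\Pi=\Pi\chi$. For $v$ smooth near $K$, put
$$[v]=\|\Pi\chi v\|_1=\inf\{\|u\|_1:\ u\in C_c^\infty(\mathbb C),\ u=v\text{ near }K\}.$$
If $O$ is a neighbourhood of $K$ and $\mu$ is the equilibrium measure of a nonpolar compact subset of $K$, then
$$[zv]\le C[v],\qquad[v]\le C_O\|v\|_{C^1(O)},\qquad\|v\|_{L^2(\mu)}\le C_\mu[v]. \tag{2.1}$$
For the last inequality, note that $\mu$ has bounded Green potential in a large disc $\Delta$. Schur's test bounds the Green operator on $L^2(\mu)$, which is equivalent to boundedness of the trace $H_0^1(\Delta)\to L^2(\mu)$.

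We also use
$$|p(z)|\le C(z)\,e^{ng(z)}\|p\|_{L^2(\omega)},\qquad p\in\mathcal P_n,\ z\in\Omega, \tag{2.2}$$
with $C(z)$ locally bounded. It follows from the balayage inequality $\log|p(z)|\le ng(z)+\int\log|p|\,d\omega^z$ for harmonic measure $\omega^z$, together with the inequalities of Jensen and Harnack.

Define the compact operator
$$T=\Pi D^q/\sqrt{q!}:\mathcal F\to\mathcal E.$$

**Lemma 2.1.** $\dim\ker T\le q$.

*Proof.* In the Wronskian of entire functions $f_0,\dots,f_q$, row operations replace the last row $(f_i^{(q)})$ by $(D^qf_i)$. If all $f_i$ lie in $\ker T$, then by (2.1) the Wronskian vanishes on the infinite compact set $\operatorname{supp}\omega$. Hence it vanishes identically, and the $f_i$ are linearly dependent. ∎

For circles this bound is in [BHLR].

Let $s_0\ge s_1\ge\cdots>0$ be the nonzero eigenvalues of $S=TT^*$. Define operators on $\mathcal E$ by
$$G(\lambda)=\Pi\frac{N+1}{N-\lambda}\Pi,\qquad R(\epsilon)=\Pi\frac{N+1}{N-q-\epsilon}(1-Q_q)\Pi.$$
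Since $\|T^*e\|=(q+1)\|Q_qe\|$, we have
$$G(q+\epsilon)=R(\epsilon)-S/\epsilon,\qquad R(\epsilon)=R(0)+O(\epsilon). \tag{2.3}$$
The embedding $\mathcal E\to L^2(\gamma)$ is compact, because its adjoint $\Pi\chi(N+1)^{-1}$ is compact by elliptic regularity. The forms of $G-I$ and $R-I$ are $O(\|e\|^2)$, so these operators are compact.

For nonintegral $\lambda$, the map $u\mapsto\frac{N-\lambda}{N+1}u$ identifies the Dirichlet eigenspace at $\lambda$ with $\ker G(\lambda)$. Moreover, $G'(\lambda)>0$. Consequently,
$$\#\{n:\epsilon_n>\epsilon\}=n_-(G(q+\epsilon))-\ell,\qquad\ell:=\lim_{\lambda\uparrow q+1}n_-(G(\lambda)). \tag{2.4}$$
Let $R_0$ be the compression of $R(0)$ to $\ker S=\{e:Q_qe=0\}$. Set
$$\kappa=n_-(R_0),\qquad\nu=\dim\ker R_0,\qquad k_q=q+\kappa-\ell. \tag{2.5}$$
These numbers are finite. For $q=0$ we have $R_0\ge I$, so $\kappa=\nu=0$.

The spaces $\mathcal E$ of discs shrinking to a point decrease to $\{0\}$. Hence the embedding $\mathcal E\to L^2(\gamma)$ has small norm when $\operatorname{diam}K$ is small. Then $R>0$ at the levels $q$ and $q+1$, so $\kappa=\nu=\ell=0$.

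**Proposition 2.2.** *We have $\epsilon_{n+\kappa-\ell}\ge(1-o(1))s_n$ and $\epsilon_{n+\kappa+\nu-\ell}\le(1+o(1))s_n$. Furthermore, $\dim\ker(X-\Lambda_q)\le\nu+q$.*

*Proof.* Fix a small $\eta>0$. Let $\Pi_0,\Pi_1,\Pi_2$ project onto $\ker S$, onto the first $j$ eigenvectors of $S$, and onto the remaining eigenvectors. By compactness, $\|(R(0)-I)\Pi_2\|\to0$ as $j\to\infty$. Choose $j$ large and estimate the cross terms between $\Pi_0$ and $\Pi_1$ by Cauchy–Schwarz. For some $M$ and all small $\epsilon$, the operator $R(\epsilon)$ then lies between the two operators
$$(R_0\pm\eta)\Pi_0\pm M\Pi_1+(1\pm\eta)\Pi_2. \tag{2.6}$$
On $\operatorname{Ran}\Pi_1$ we have $\pm M-S/\epsilon<0$ for small $\epsilon$. Therefore
$$\kappa+\#\{s_n>(1+\eta)\epsilon\}\le n_-(G(q+\epsilon))\le\kappa+\nu+\#\{s_n>(1-\eta)\epsilon\}.$$
With (2.4), this proves the first assertion.

If $u$ is a Dirichlet eigenfunction with eigenvalue $q$, then $e=\frac{N-q}{N+1}u$ belongs to $\ker S$, and $R(0)e=-\Pi Q_qu\in\operatorname{Ran}T$. Thus $e\in\ker R_0$. If $e=0$, then $u=D^qf$ with $f\in\ker T$. Lemma 2.1 finishes the proof. ∎

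## 3. From eigenvalues to extremal polynomials

The next proposition sharpens the $n$th-root relation of [Pa, FP] to an asymptotic equality. The test space for the upper bound comes from those papers.

**Proposition 3.1.** *Assume $z_K=0$. Let $\|\cdot\|_*$ be an inner product norm on entire functions such that, for every bounded neighbourhood $O$ of $K$,*
$$\|zf\|_*\le L\|f\|_*,\qquad C^{-1}\|f\|_{L^2(\omega)}\le\|f\|_*\le C_O\sup_O|f|.$$
*Let $P_n$ be its monic orthogonal polynomials and $d_n=\|P_n\|_*$. Then the eigenvalues $s_0\ge s_1\ge\cdots$ of the form $\|f\|_*^2$ on $\mathcal F$ satisfy*
$$s_n\sim d_n^2/n!.$$

*Proof.* The zeros of $P_k$ are the eigenvalues of multiplication by $z$ compressed to $\mathcal P_{k-1}$. They therefore lie in $|z|\le L$, and their sums $\tau_k$ satisfy $|\tau_{k+1}-\tau_k|\le L$. Minimality of $P_{k+1}$ among monic polynomials gives $d_{k+1}\le Ld_k$.

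*Centring.* Testing with Chebyshev polynomials of small neighbourhoods of $K$ gives $d_n\le e^{o(n)}c^n$. The function $n^{-1}\log|P_n|-g-\log c$ is harmonic outside a fixed disc and vanishes at infinity. By (2.2) it is at most $o(1)$ on a large circle, so it tends to zero outside that circle. Its coefficient of $1/z$ shows that $a_n:=\tau_n/n\to0$.

Multiplication by $e^{\bar a_nz-|a_n|^2/2}$ maps the Fock space centred at $a_n$ unitarily onto $\mathcal F$. It changes $\|\cdot\|_*$ by a factor $1+o(1)$, uniformly in $f$. In estimating $s_n$ we may therefore translate by $a_n$ and assume $\tau_n=0$, replacing $L$ by $2L$.

Let $r_0=\sqrt n/3$. Expanding $\log(P_k/z^k)$ gives, for $|z|\ge r_0$ and $k\le n$,
$$P_n(z)=z^n\exp\Big(-\frac{n\beta}{z^2}+O(n^{-1/2})\Big),\qquad|P_k(z)|\le C^{n-k+1}|z|^k, \tag{3.1}$$
where $\beta=\beta_n$ is bounded.

*Upper bound.* Consider the codimension-$n$ space of functions $f=P_n\varphi\in\mathcal F$, with $\varphi=\sum\varphi_kz^k$ entire. Let $r\ge r_0$. By Jensen's formula, the mean of $|f|^2$ on $|z|=r$ is at least $r^{2n}|\varphi_0|^2$. By (3.1), it is also at least $C^{-1}r^{2n}\sum|\varphi_k|^2r_0^{2k}$. Since $\int_{r_0}^\infty2r^{2n+1}e^{-r^2}dr\sim n!$, we obtain
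$$|\varphi_0|\le(1+o(1))\frac{\|f\|}{\sqrt{n!}},\qquad|\varphi_k|\le Cr_0^{-k}\frac{\|f\|}{\sqrt{n!}}.$$
Hence $\|f\|_*\le d_n\sum|\varphi_k|L^k\le(1+o(1))d_n\|f\|/\sqrt{n!}$. The min–max principle gives the upper bound.

*Lower bound.* Take $f=P_n\exp(\bar\beta z^2/n)$. Then $\|f-P_n\|_*=O(d_n/n)$. For $|z|\ge r_0$,
$$\log\frac{|f|}{|z|^n}=\operatorname{Re}(\bar\beta z^2)\Big(\frac1n-\frac n{|z|^4}\Big)+O(n^{-1/2})\le C\Big|\frac{|z|^2}n-1\Big|+O(n^{-1/2}).$$
Under the probability measure $|z|^{2n}d\gamma/n!$, the variable $|z|^2$ has the Gamma$(n+1)$ law, so the mean of $\exp(2C||z|^2/n-1|)$ tends to $1$. For $|z|\le r_0$, the maximum principle gives $|f|^2\le C(n/9)^n=o(n!)$. Thus $\|f\|^2\le(1+o(1))n!$.

Using (3.1), the maximum principle and $k!\le n!(e/n)^{n-k}$, we similarly get $\|P_k\|^2\le n!(C/n)^{n-k}$ for $k<n$. So, for $p\in\mathcal P_{n-1}$,
$$\|p\|^2\le\|p\|_*^2\sum_{k<n}\frac{\|P_k\|^2}{d_k^2}\le\frac Cn\,\frac{n!}{d_n^2}\,\|p\|_*^2.$$
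Also $\|p+tf\|_*^2\ge(1-o(1))(\|p\|_*^2+|t|^2d_n^2)$. The Rayleigh quotient on $\mathcal P_{n-1}+\mathbb Cf$ is therefore at least $(1-o(1))d_n^2/n!$. ∎

## 4. The lowest level for an arbitrary obstacle

Let $q=0$ and $\|f\|_*=[f]$. By (2.1) and Propositions 2.2 and 3.1,
$$\epsilon_{n+k_0}\sim d_n^2/n!.$$
The first assertion of Theorem A thus amounts to $d_n^2M_n\to1$.

Any sequence $h_n=O(z^{-n-1})$ of holomorphic functions bounded in $L^2(\Omega)$ tends to zero in $L^2$ outside each neighbourhood of $K$. This follows from Montel's theorem and the Laurent expansion at infinity. In particular, the asymptotics of $M_n$ do not depend on $w$. We take $w=\min(|z|^2,r_1^2)$, where $\operatorname{supp}\chi\subset\{|z|<r_1\}$.

Let $p$ be a polynomial and let $u\in C_c^\infty$ equal $p$ near $K$. For a contour surrounding $K$, Stokes' formula gives $\frac1{2\pi i}\oint hp\,dz=-\frac1\pi\int_\Omega h\,\bar\partial(\chi u)\,dA$. Hence
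$$\Big|\frac1{2\pi i}\oint hp\,dz\Big|^2\le[p]^2\,\frac1\pi\int_\Omega|h|^2(\chi^2+|\bar\partial\chi|^2)e^{|z|^2}dA. \tag{4.1}$$
Here $h$ need only be holomorphic in the part of $\Omega$ near $\operatorname{supp}\chi$. Taking $p=P_n$ and $h$ extremal for $M_n$ gives $1\le(1+o(1))d_n^2M_n$.

For the converse, the vectors $e_n=\Pi P_n/d_n$ are orthonormal in $\mathcal E$. The distribution $\rho_n(v)=\langle v,e_n\rangle_1$ is supported in $K$, annihilates $\mathcal P_{n-1}$, and satisfies $\rho_n(z^n)=d_n$. Let $\mathcal C$ denote convolution with $1/(\pi z)$. Then
$$h_n:=\mathcal C(\pi\rho_n)=d_nz^{-n-1}+O(z^{-n-2})$$
is holomorphic in $\Omega$.

Put $f_n=e^{-|z|^2}\overline{\bar\partial e_n}$ and $l_n=e^{-|z|^2}\bar e_n$. Then $\pi\rho_n=\chi(-\bar\partial f_n+l_n)$, so
$$h_n=-\chi f_n+\mathcal C(f_n\bar\partial\chi+\chi l_n).$$
The argument of $\mathcal C$ has fixed compact support and tends weakly to zero in $L^2$. The last term therefore tends to zero in $L^2_{\rm loc}$. The Laurent expansion controls the tail of $h_n$, and we get
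$$d_n^2M_n\le\frac1\pi\int_\Omega|h_n|^2e^wdA\le\|\bar\partial e_n\|^2+o(1)\le1+o(1).$$

**The bound $\liminf W_n\ge1$.** This is a weighted form of the higher-order Suita inequality (cf. [BZ]). We use the following case of the optimal extension theorem of Guan and Zhou [GZ]. Let a plane domain containing $0$ have negative Green function $\mathcal G(\zeta)=\log|c\zeta|+o(1)$ with pole at $0$. If $\varphi$ is harmonic and $a>0$, there is a holomorphic $f$ with $f(0)=1$ and
$$\int|f|^2e^{-\varphi+2(a-1)\mathcal G}dA\le\frac{\pi e^{-\varphi(0)}}{ac^2}.$$

Let $U$ be the Perron solution in $\hat\Omega$ with boundary data $|z|^2$, so that $U(\infty)=\sigma^2$. Since $|z|^2$ is subharmonic, the extended maximum principle gives $w\le U+2C_0g$ for some $C_0$. Apply the theorem in the coordinate $\zeta=1/(z-z_0)$, $z_0\in K$, with
$$\mathcal G=-g,\qquad a=n-C_0,\qquad\varphi=2(n-1)(\mathcal G-\log|\zeta|)-U.$$
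The function $h=\zeta^{n+1}f$ gives $M_n\le e^{\sigma^2}c^{-2n}/(n-C_0)$, as required.

## 5. Obstacles of finite type

Here $g$ and $U$ are continuous up to $\partial\Omega$, and there is a conformal map $\psi$ of $\hat\Omega$ onto a bounded domain with analytic boundary. The function $\partial g$ has $m-1$ zeros in $\Omega$, counted with multiplicity.

A small change of $\alpha\in\mathbb T$ can be produced by multiplying by a function of modulus $e^v$, where $v$ is a small linear combination of the harmonic measures of the $K_j$. Thus $\mathcal W_q$ is continuous, and it suffices to prove asymptotics along subsequences on which $\alpha_n\to\alpha$.

Along such a subsequence, choose multivalued holomorphic functions $\Phi_n$ with multipliers exactly $e^{2\pi i\alpha^j}$ and
$$|\Phi_n|=e^{ng+U/2+v_n},\qquad\sup|v_n|\to0.$$
For monic $p$ of degree $n$,
$$|(p/\Phi_n)(\infty)|\sim c^ne^{-\sigma^2/2}. \tag{5.1}$$

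**Lemma 5.1.**

(a) *If $p_n\in\mathcal P_n$ and $[p_n]^2\le(1+o(1))n$, then $F_n=p_n/\Phi_n$ is locally bounded in $\hat\Omega$. Every limit $F$ lies in $H^2_\alpha$ and has $\|F\|_\partial\le1$.*

(b) *For every $F\in H^2_\alpha$ there are $p_n\in\mathcal P_n$ such that $p_n/\Phi_n\to F$ locally uniformly in $\hat\Omega$, $[p_n]^2\le(1+o(1))n\|F\|_\partial^2$, and $\|p_n\|_{L^2(K)}=o(\sqrt n)$.*

*Proof.* (a) Fix a small $t>0$, and take $\chi$ supported in $K\cup\{g<t\}$. Let $\varphi$ be bounded and holomorphic on $\{0<g<t\}$, with the multipliers of $\Phi_n$. Apply (4.1) to $h=2\varphi\,\partial g/\Phi_n$.

The contour integral equals $\int\varphi F_n\,d\omega_s$ for any $s\in(0,t)$. By the coarea formula, the factor multiplying $[p_n]^2$ equals
$$2\int_0^te^{-2ns}\int|\varphi|^2(\chi^2+|\bar\partial\chi|^2)e^{|z|^2-U-2v_n}\,d\omega_s\,ds.$$
Since $|z|^2-U$ vanishes on $\partial\Omega$, we obtain
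$$\Big|\int\varphi F_n\,d\omega_s\Big|\le C_t\sup|\varphi|,\qquad\limsup_n\Big|\int\varphi F_n\,d\omega_s\Big|\le\|\varphi\|_\partial. \tag{5.2}$$

Choose a holomorphic $\Theta$ on $\hat\Omega$ with the multipliers of $\Phi_n$ and with $|\Theta|^{\pm1}$ bounded. For $g(z_1)\ge2t$, the function $\varphi=\Theta\psi'/(2\partial g\,(\psi-\psi(z_1)))$ is bounded on $\{0<g<t\}$, uniformly in $z_1$. Cauchy's formula and the first bound in (5.2) give $|F_n(z_1)|\le C_t$.

On the component of $\{0<g<t\}$ around $K_j$, use the annular coordinate $\xi=\exp((g+i\tilde g)/\omega(K_j))$, where $\tilde g$ is conjugate to $g$. Expand $F=\xi^{-\alpha^j}\sum_ka_{jk}\xi^k$ and take $\varphi=\xi^{\alpha^j}\sum_{|k|\le M}\bar a_{jk}\xi^{-k}$. Then
$$\int\varphi F\,d\omega_s=\|\varphi\|_\partial^2=\sum_j\omega(K_j)\sum_{|k|\le M}|a_{jk}|^2.$$
By (5.2) this sum is at most $1$. Letting $M\to\infty$ gives $\|F\|_\partial\le1$.

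(b) Choose smooth functions $\vartheta_n$ that vanish near $0$, equal $1$ on $[n^{-1/2},\infty)$, and satisfy $\int\vartheta_n'(s)^2e^{2ns}ds\sim2n$. They are obtained by truncating and smoothing $1-e^{-2ns}$. The function $V_n=\vartheta_n(g)F\Phi_n$, extended by zero to $K$, is smooth and single-valued. The coarea formula gives
$$\|\bar\partial V_n\|^2=\frac{1+o(1)}2\int\vartheta_n'(s)^2e^{2ns}\int|F|^2d\omega_s\,ds=(1+o(1))\,n\|F\|_\partial^2.$$
The support of $\bar\partial V_n$ is bounded and has area tending to zero. Thus $n^{-1/2}\bar\partial V_n\to0$ weakly, and $u_n=\mathcal C\bar\partial V_n$ is $o(\sqrt n)$ in $L^2_{\rm loc}$.

By Liouville's theorem, $p_n=V_n-u_n$ belongs to $\mathcal P_n$. It equals $-u_n$ near $K$, so
$$[p_n]\le\|\chi u_n\|_1\le\|\bar\partial V_n\|+o(\sqrt n).$$
On each compact subset of $\hat\Omega$, the function $u_n$ is eventually holomorphic and $u_n/\Phi_n\to0$. ∎

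Apply (a) to $\sqrt nP_n/d_n$, and (b) to the minimiser for $\mathcal W_0(\alpha)$. With (5.1), this gives
$$d_n^2\sim n\,c^{2n}e^{-\sigma^2}\mathcal W_0(\alpha_n).$$
Thus $W_n\sim\mathcal W_0(\alpha_n)$. For connected $K$ we have $\mathbb T=\{0\}$ and $\mathcal W_0=1$. **Theorem A is proved.**

## 6. Higher levels

Assume the hypotheses of Theorem B. In §6.1, Sobolev norms are taken on the interior $K^\circ$.

### 6.1. The eigenvalues of $S$

Sobolev extension gives $\|\Pi v\|_1\asymp\|v\|_{H^1}$. For holomorphic $f$, the difference $D^qf-f^{(q)}$ involves only lower derivatives, so
$$\big|\sqrt{q!}\,\|Tf\|_1-[f^{(q)}]\big|\le C\|f\|_{H^q}. \tag{6.1}$$
Since $\bar\partial^qD^qf=(-1)^qq!f$, the operator $D^q$ is injective on $\mathcal O(K^\circ)$. The usual compactness argument based on Rellich's theorem gives
$$\|D^qf\|_{H^1}\asymp\|f\|_{H^{q+1}}. \tag{6.2}$$
Proposition 3.1 therefore applies to $\|f\|_*=\|Tf\|_1$. From now on, $P_n$ and $d_n$ refer to this norm. As for Sobolev orthogonal polynomials [MF], the top derivative dominates. We again work along a subsequence on which $\alpha_n\to\alpha$.

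**Lemma 6.1.** *If $f_n\in\mathcal P_{n+q}$ and $\|f_n\|_{H^{q+1}}=O(\sqrt n)$, then every limit of $f_n^{(q)}/\Phi_n$ is divisible by $(\partial g)^q$ in $\Omega$.*

*Proof.* By Lemma 5.1(a), applied in degree $n+q$, the functions $G_k=f_n^{(k)}/\Phi_n$, $k\le q$, are locally bounded in $\Omega$. They satisfy
$$G_{k+1}=G_k'+n\gamma_nG_k,\qquad\gamma_n=\Phi_n'/(n\Phi_n)\to2\partial g.$$
If $G_k$ and $G_{k+1}$ are locally $O(n^{-j})$, this identity gives $G_k=O(n^{-j-1})$ away from the zeros of $\partial g$. The maximum principle extends the bound across those zeros. By induction, $G_k=O(n^{k-q})$. Hence $G_q=\gamma_n^q\,n^qG_0+O(1/n)$, with $n^qG_0$ locally bounded. ∎

We claim that
$$q!\,d_{n+q}^2\sim\Big(\frac{(n+q)!}{n!}\Big)^2n\,c^{2n}e^{-\sigma^2}\,\mathcal W_q(\alpha). \tag{6.3}$$

For the lower bound, take $f_n=\sqrt{n/q!}\,P_{n+q}/d_{n+q}$. Orthogonality, (6.2) and Rellich's theorem give $\|f_n\|_{H^q}=o(\sqrt n)$. So $[f_n^{(q)}]^2\sim n$ by (6.1). By Lemmas 5.1(a) and 6.1, every limit $F$ of $f_n^{(q)}/\Phi_n$ satisfies $|F(\infty)|^2\le1/\mathcal W_q(\alpha)$. Now use (5.1).

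For the upper bound, let $F^0$ be a minimiser for $\mathcal W_q(\alpha)$. The functions divisible by $(\partial g)^q$ have codimension exactly $d=q(m-1)$ in $H^2_\alpha$, because $H^2_\alpha$ contains $\Theta^{-1}$ times every polynomial in $\psi$. Let $F^1,\dots,F^d$ span a complement.

Choose points $z_j\in K_j^\circ$. Let $p_n^i$ be the polynomials given by Lemma 5.1(b) for $F^i$, and let $f_n^i$ be their $q$-fold primitives vanishing to order $q$ at $z_1$. Vanishing to order $q$ at $z_2,\dots,z_m$ imposes $d$ linear conditions. So there is a unit vector $x_n\in\mathbb C^{d+1}$ for which $f_n=\sum_{i=0}^dx_n^if_n^i$ satisfies them.

For such functions Poincaré's inequality gives $\|f_n\|_{H^q}\le C\|f_n^{(q)}\|_{L^2(K)}=o(\sqrt n)$. Hence $\|f_n\|_{H^{q+1}}=O(\sqrt n)$, and Lemma 6.1 forces $x_n^i\to0$ for $i\ge1$. It follows that
$$|(f_n^{(q)}/\Phi_n)(\infty)|\to1,\qquad q!\,\|Tf_n\|_1^2\le(1+o(1))\,n\,\mathcal W_q(\alpha).$$
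Dividing $f_n$ by its leading coefficient proves (6.3). Proposition 3.1 now yields, for every field strength,
$$2B\,s_{n+q}\sim\frac{n^q}{q!}\,E_n\,\mathcal W_q(\alpha_n). \tag{6.4}$$

### 6.2. The kernel of $R_0$

We show that $\ker R_0$ embeds in the space of periodic solutions of (1.2) on $\partial K$. Then $\nu\le qm$, and $\nu=0$ in the nonresonant case. By Proposition 2.2 and (6.4), this proves (1.3) and the bounds stated for resonant fields.

Let $e\in\ker R_0$ and $u=\frac{N+1}{N-q}(1-Q_q)e\in\mathcal H$. Then $\Pi u\in\overline{\operatorname{Ran}T}$. By (6.2), $u=D^qf_+$ in $K^\circ$ for a holomorphic $f_+\in H^{q+1}(K^\circ)$.

In $\Omega$ we have $(N-q)u=0$. Commutation gives $D\bar\partial^{q+1}u=0$, so $\bar\partial^{q+1}u=e^{|z|^2}\bar h$ with $h$ holomorphic. Since $(N-q)((1-\chi)u)\in C_c^\infty$, the function $(1-\chi)u$ lies in the domain of every power of $N$. Hence $\bar\partial^{q+1}u\in L^2(\gamma)$ near infinity. This says that $|h|^2e^{|z|^2}$ is integrable there, which forces $h=0$. The identity $(-D)^q\bar\partial^q=N(N-1)\cdots(N-q+1)$ now gives $u=D^qf_-$ with $f_-\in\mathcal O(\Omega)$.

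Put $y_k^\pm=e^{-|z|^2/2}D^kf_\pm/\sqrt{k!}$ and $Y_\pm=(y_0^\pm,\dots,y_{q-1}^\pm)$. Using $\bar\partial D^kf=-kD^{k-1}f$, we find
$$dY_\pm=\mathsf AY_\pm+\sqrt q\,y_q^\pm\,\mathbf e\,dz, \tag{6.5}$$
where $\mathbf e$ is the last coordinate vector and $y_q^\pm=e^{-|z|^2/2}u/\sqrt{q!}$.

Because $\mathsf A$ is skew-Hermitian, $|\nabla|Y_\pm||\le C|u|$ near $K$. On a bounded Lipschitz domain, a function with gradient in $L^2$ is itself in $L^2$. Thus $Y_\pm\in L^2$ up to $\partial K$, and (6.5) improves this to $H^2$.

The traces of $y_q^+$ and $y_q^-$ agree. Taking tangential traces in (6.5) shows that $Y_+-Y_-$ is a periodic solution of (1.2) on each $\partial K_j$. If it vanishes, then $f_+$ and $f_-$ glue to an entire function. In that case $(N-q)u=0$ on $\mathbb C$, so $e=0$. This is the required embedding.

### 6.3. Discreteness of the resonant fields

Let $\varphi$ map the unit disc conformally onto $K_j^\circ$. Let $\mathcal U(r)$ be the unitary monodromy of (1.2) along $\theta\mapsto\varphi(re^{i\theta})$. It is real analytic for $r<1$, with $\mathcal U(0)=I$. It is continuous at $r=1$ because $\partial K_j$ is rectifiable. Choose analytic eigenphases $\phi_k(r)$ with $\phi_k(0)=0$, and corresponding unit solutions $Y(r,\theta)$.

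Since $[J,J^*]=I-q\,\mathbf e\mathbf e^*$, the curvature is
$$d\mathsf A-\mathsf A\wedge\mathsf A=2iq\,\mathbf e\mathbf e^*\,dx\wedge dy.$$
Integrating $\partial_\theta\langle(\partial_r-\mathsf A(\partial_r))Y,Y\rangle$ over one period gives
$$\phi_k'(r)=2q\int_0^{2\pi}|y_{q-1}|^2\,r|\varphi'(re^{i\theta})|^2d\theta>0.$$
The inequality is strict because $y_{q-1}\equiv0$ in (1.2) forces the other components to vanish successively.

Liouville's formula gives $\sum_k\phi_k(1)=qB|K_j|$. If this is less than $2\pi$, then $1$ is not an eigenvalue of $\mathcal U(1)$. Thus $\det(I-\mathcal U(1))$, which is an entire function of $\sqrt B$, is not identically zero. Its zeros have no finite accumulation point.

### 6.4. Failure at a resonance

Take $q=1$ and $B=2$. Let $K_1$ be the closed unit disc and $K_2$ a disjoint smaller disc. We put the origin at the centre of $K_1$; the constructions of §2 are covariant under magnetic translations. By §6.2, $\nu\le1$.

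Let $u=(1-|z|^2)\mathbf 1_{K_1}$ and $e_0=\frac{N-1}{N+1}u$. This is a nonzero element of $\ker S$. The vector $r=R(0)e_0=\Pi(u-Q_1u)$ equals $Df_*$ on $K^\circ$, where $f_*$ is $z\mathbf 1_{K_1}$ minus an entire function. So $f_*$ extends holomorphically to a neighbourhood of $K$, but not to an entire function. Runge's theorem gives $r\in\overline{\operatorname{Ran}T}$, and therefore $\ker R_0=\mathbb Ce_0$.

Expand $r=\sum r_kTf_k$ in the orthonormal eigenvectors $Tf_k$ of $S$, where $\|f_k\|=s_k^{-1/2}$. We claim that $\rho=\limsup|r_k|^{1/k}$ lies in $(0,1)$.

By the Bernstein–Walsh theorem, $f_*$ is approximated near $K$ at a geometric rate by polynomials $p\in\mathcal P_{\lfloor k/2\rfloor}$, and these satisfy $\|p\|^2\le C^k\lfloor k/2\rfloor!$. Since $|r_k|\le\|r-Tp\|_1+\sqrt{s_k}\,\|p\|$, we get $\rho<1$.

The $f_k$ are uniformly bounded on $K_1$ by (6.2). On $|z|=\sqrt k$ they satisfy $|f_k|\le e^{k/2}s_k^{-1/2}\le(C|z|)^k$. By the maximum principle, $|f_k|\le(C|z|)^k$ for $1\le|z|\le\sqrt k$. If $\rho=0$, the series $\sum r_kf_k$ would be an entire extension of $f_*$. This proves the claim.

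Apply (2.6) on the orthogonal complement of $e_0$. The form of $G(1+\epsilon)$ at $\tau e_0+x'+\sum x_kTf_k$, with $x'\in\ker S\ominus\mathbb Ce_0$, lies between the two forms
$$\pm C\epsilon|\tau|^2+2\operatorname{Re}\Big(\bar\tau\sum x_k\bar r_k\Big)+\sum\Big(a_k^\pm-\frac{s_k}\epsilon\Big)|x_k|^2+\langle(R_0\pm\eta)x',x'\rangle_1.$$
Here $a_k^\pm=1\pm\eta$ for all but finitely many $k$. Each form has $\kappa+\#\{k:s_k>\epsilon a_k^\pm\}$ negative squares, and one more precisely when its Schur complement
$$\Sigma_\pm=\pm C\epsilon-\sum_k\frac{|r_k|^2}{a_k^\pm-s_k/\epsilon}$$
is negative. Proposition 3.1 gives $s_n/s_k\le(C/n)^{n-k}$ for $k<n$. Fix $0<\theta<\rho<\theta'<1$.

There are infinitely many $n$ with $|r_n|\ge\theta^n$ and $|r_k|\le\theta^{k-n}|r_n|$ for all $k<n$. For large such $n$ and $\epsilon=2s_n$,
$$\Sigma_+\le Cs_n+4\sum_{k<n}|r_k|^2\frac{s_n}{s_k}-\frac{|r_n|^2}2<0.$$
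Thus $\epsilon_{n+\kappa-\ell}>2s_n$ infinitely often.

Maximising $|r_k|/\theta'^k$ over tails that start at those indices gives infinitely many $n$ with $|r_n|\ge\theta^n$ and $|r_k|\le\theta'^{\,k-n}|r_n|$ for all $k>n$. Fix $\eta$ small in terms of $\theta'$. For large such $n$ and $\epsilon=s_n/(1+\eta)$,
$$\Sigma_-\ge-Cs_n+\frac{|r_n|^2}{2\eta}-2\sum_{k>n}|r_k|^2>0.$$
Thus $\epsilon_{n+1+\kappa-\ell}\le s_n/(1+\eta)$ infinitely often.

By monotonicity of $(\epsilon_n)$, no integer $j$ gives $\epsilon_{n+j}\sim s_n$. In view of (6.4), **Theorem B is proved.**

## 7. The capacity law for all compact sets

Finite multiplicity was proved in Proposition 2.2, and the upper bound in (1.1) is in [PR]. It remains to bound $s_n$ from below. On a Cantor set, no Poincaré inequality is available to compare $D^qp$ with $p$, so we use Wronskians instead.

By Ancona's theorem [An], $K$ contains compact sets $Z$ that are regular for the Dirichlet problem and have capacity arbitrarily close to $c$. Fix such a set. Let $\mu$ be its equilibrium measure, $g_Z$ its Green function, and $\|\cdot\|_Z$ the supremum norm on $Z$.

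**Lemma 7.1.** *For every $\delta>0$ there is $d$ with the following property. For all large $n$, any subspace $V\subset\mathcal P_n$ on which $\|D^qp\|_{L^2(\mu)}\le e^{-\delta n}\|p\|_Z$ has dimension at most $d$.*

*Proof.* Put $\theta=10^{-q-2}\delta$ and $\delta_k=10^k\theta$. By (2.2) for $Z$, continuity of $g_Z$ and Cauchy's estimates, there is $r>0$ such that the following hold within distance $r$ of $Z$ for large $n$:

- $|P|\le e^{\theta n}\|P\|_{L^2(\mu)}$ for all $P\in\mathcal P_{(q+1)n}$;
- every minor of $(p_i^{(j)})_{j\le q}$ has modulus at most $e^{\theta n}$ when $p_i\in\mathcal P_n$ and $\|p_i\|_Z\le1$.

For $q=0$ the first estimate gives $V=0$. Let $q\ge1$ and $V\ne0$. Let $w_k$ be the maximum of $\|\operatorname{Wr}(p_1,\dots,p_k)\|_Z$ over the unit ball of $(V,\|\cdot\|_Z)$. Then $w_1=1$. The row operation of Lemma 2.1 gives
$$w_{q+1}\le(q+1)e^{(2\theta-\delta)n}<e^{-\delta_{q+1}n}.$$
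So for some $k\in\{1,\dots,q\}$,
$$w_k\ge e^{-\delta_kn},\qquad w_{k+1}<e^{-10\delta_kn}.$$
Choose $W=\operatorname{Wr}(p_1,\dots,p_k)$ and $z_0\in Z$ with $|W(z_0)|=w_k$.

There is an arc $\Gamma$ from $z_0$ to $|z-z_0|=r$, contained in that disc and of length $O(n)$, on which $|W|\ge w_k$. Indeed, lift the ray $[1,\infty)W(z_0)$ under $W$. The lift lies on a real algebraic curve of degree at most $qn$, and Crofton's formula bounds its length. If $W$ is constant, use a segment.

Let $V'\subset V$ consist of the polynomials vanishing to order $k$ at $z_0$. It has codimension $k$. For $p$ in its unit ball, variation of constants along $\Gamma$ gives
$$p(z)=\sum_{i=1}^k\pm p_i(z)\int_{z_0}^z\frac{W_i\,\operatorname{Wr}(p_1,\dots,p_k,p)}{W^2}\,d\zeta,$$
where $W_i$ is the Wronskian of $p_1,\dots,p_k$ with $p_i$ omitted. Hence $|p|\le e^{(4\theta-8\delta_k)n}\le e^{-7\delta_kn}$ on $\Gamma$.

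The Green function of a continuum of diameter at least $r$ containing $z_0$ is at most $C\sqrt{|z-z_0|/r}$. The Bernstein–Walsh inequality therefore gives $|p|\le e^{-6\delta_kn}$ on $|z-z_0|\le2\rho$, where $\rho>0$ depends only on $r$ and $\theta$. By Cauchy's estimates, all $k$-fold Wronskians from the unit ball of $V'$ are smaller than $e^{-\delta_kn}$ on $|z-z_0|\le\rho$.

Repeat the construction with $V'$ in place of $V$ until the space is zero. Points $z_0$ from steps with the same $k$ are $\rho$-separated. The number of steps is therefore bounded independently of $n$, and each step lowers the dimension by at most $q$. ∎

Diagonalise $\|D^qp\|^2_{L^2(\mu)}$ relative to $\|p\|^2_{L^2(\mu)}$ on $\mathcal P_n$. By the lemma, there is a subspace of dimension at least $n+1-d$ on which
$$C\|Tp\|_1\ge\|D^qp\|_{L^2(\mu)}\ge e^{-\delta n}\|p\|_{L^2(\mu)}\ge e^{-2\delta n}\|p\|_Z.$$
The Bernstein–Walsh inequality and the bound $e^{g_Z}\le(|z|+C)/\operatorname{Cap}Z$ give
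$$\|p\|^2\le e^{o(n)}\,n!\,(\operatorname{Cap}Z)^{-2n}\|p\|_Z^2.$$
Thus
$$s_{n-d}\ge e^{-4\delta n-o(n)}\,\frac{(\operatorname{Cap}Z)^{2n}}{n!}.$$
Fixed shifts of the index do not affect the $n$th-root limit. Letting $\delta\to0$ and $\operatorname{Cap}Z\to c$, and applying Proposition 2.2, gives the lower bound in (1.1). **Theorem C is proved.**
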